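\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability of saddle solutions]{A short proof of the stability of the saddle solutions for the Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the saddle solution of the Allen-Cahn equation in $\R^{2m}$, whose zero set is the Simons cone. It is unstable for $m\leq3$. Its stability was obtained by Cabr\'e for $m\geq7$ and by Liu, Wang and Wei for $m=4,5,6$, and it also follows from a recent minimality theorem of Lee and Sarnataro. We give a short proof for all $m\geq4$ at once. An integration by parts reduces stability to an elementary inequality in two variables. The proof needs only the signs of two first derivatives of the solution, and it applies to general bistable nonlinearities.
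\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The Allen-Cahn equation
\begin{equation}\label{AC}
-\Delta u=u-u^{3}\quad\text{in }\R^{n}
\end{equation}
describes the interface between two phases, and its entire solutions behave in many ways like minimal hypersurfaces. This analogy lies behind De Giorgi's conjecture on monotone solutions, and it singles out the dimension $n=8$. Global minimizers of the energy are one-dimensional when $n\leq7$ (Savin \cite{S}). When $n\geq8$ there are stable solutions (Pacard-Wei \cite{PW}), and even global minimizers (Liu-Wang-Wei \cite{LWW1}), which are not.

On the geometric side, the basic example is the Simons cone. Let $n=2m$ and
\[
s=\sqrt{x_{1}^{2}+\dots+x_{m}^{2}},\qquad t=\sqrt{x_{m+1}^{2}+\dots+x_{2m}^{2}}.
\]
The cone $\{s=t\}$ is minimal for every $m$. It is unstable for $m=2,3$ (Simons \cite{Simons}) and area minimizing for $m\geq4$ (Bombieri-De Giorgi-Giusti \cite{BDG}).

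Its counterpart for \eqref{AC} is the saddle solution $U_{m}$. This is the solution which depends only on $s$ and $t$ and satisfies
\[
U_{m}(s,t)=-U_{m}(t,s),\qquad 0<U_{m}<1\ \text{ in }\{s>t\}.
\]
It exists and is unique, by Dang-Fife-Peletier \cite{DFP} for $m=1$ and by Cabr\'e-Terra \cite{CT1} and Cabr\'e \cite{C} in general. It is unstable for $m=1$ (Schatzman \cite{Sch}) and for $m=2,3$ (Cabr\'e-Terra \cite{CT1,CT2}). Cabr\'e \cite{C} proved that it is stable for $m\geq7$. Liu, Wang and Wei \cite{LWW2} treated $m=4,5,6$. Their argument rests on a long series of pointwise estimates for $U_m$ and its first and second derivatives (see also \cite{LWW3}), followed by inequalities which are checked numerically. Recently Lee and Sarnataro \cite{LS} proved the stronger result that $U_{m}$ is a global minimizer for $m\geq4$. They start from the minimizers of \cite{LWW1}, derive refined asymptotics at infinity, and conclude by a rigidity argument based on the stress-energy tensor.

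The purpose of this paper is to give a direct and elementary proof of the following

\begin{theorem}\label{main}
The saddle solution $U_{m}$ is stable for every $m\geq4$, and in particular for $m=4,5,6$.
\end{theorem}

We do not address minimality. On the other hand, the explicit form of the nonlinearity plays no role in our proof, so Theorem \ref{main} extends to all the bistable equations considered in \cite{C}. See the end of Section 4.

We now describe the idea. Write $u=U_{m}$ and $L=\Delta-(3u^{2}-1)$. Stability means that
\[
Q(\xi):=\int_{\R^{n}}\left(|\nabla\xi|^{2}+(3u^{2}-1)\xi^{2}\right)\geq0\quad\text{for all }\xi\in C_{0}^{\infty}(\R^{n}).
\]
In \cite{C,LWW2} this is deduced from a positive function $\Phi$, built from the first derivatives of $u$, such that $L\Phi\leq0$. The difficulty is that $L\Phi$ contains second derivatives of $u$, which have to be estimated. We integrate these terms by parts instead. For this it is enough to find $\Phi>0$ and a vector field $Y$ such that
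\begin{equation}\label{goal}
M:=\dv Y-\Phi L\Phi-\frac{|Y|^{2}}{\Phi^{2}}\geq0 .
\end{equation}
In the variables
\[
y=\frac{s+t}{\sqrt{2}},\qquad z=\frac{s-t}{\sqrt{2}},
\]
our choice is
\begin{equation}\label{choice}
\Phi:=yu_{z}+bzu_{y},\qquad Y:=(1+b)\left(yu_{z}^{2}\,\nabla y+bzu_{y}^{2}\,\nabla z\right),
\end{equation}
where the constant $b$ satisfies
\begin{equation}\label{b}
b(b+1)=(n-2)(b-1),\qquad 1<b\leq2 .
\end{equation}
Such a $b$ exists when $n\geq8$, because $b(b+1)-(n-2)(b-1)$ equals $2$ at $b=1$ and $8-n$ at $b=2$. This is the only place where the threshold $n=8$ enters. For $n=8$ we have $b=2$. The equation in \eqref{b} says that $y^{-b}$ is a Jacobi field of the Simons cone, and $\Phi$ is a derivative of $u$ in the direction normal to the curves $z=cy^{-b}$. With the choice \eqref{choice}, the second derivatives of $u$ cancel in $M$. What remains is an explicit function of $y,z,u_{y},u_{z}$.

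The use of a combination of first derivatives of $u$ is due to Cabr\'e \cite{C}, and the Jacobi fields of the cone guide the choice of coefficients in \cite{LWW2} as well. Adding a divergence and completing the square is a classical way to prove Hardy inequalities; see for instance \cite{Mi}. The cancellation of second derivatives is akin to the one in the second inner variation formula \cite{Le}. What is new here is the pair \eqref{choice} and the inequality \eqref{goal} for it.

In Section 2 we recall the monotonicity of $u$ and compute $L\Phi$. In Section 3 we prove \eqref{goal}. In Section 4 we deduce Theorem \ref{main}.

\section{The saddle solution and its derivatives in $\R^{2m}$}

From now on $n=2m\geq8$ and $b$ is given by \eqref{b}. We work in the open set
\[
\mathcal{R}:=\{x\in\R^{n}:st>0\}=\{|z|<y\},
\]
and we put $D:=y^{2}-z^{2}=2st$. In $\mathcal R$ the functions $y$ and $z$ are smooth, their gradients are orthonormal, and
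\begin{equation}\label{lap}
\Delta y=\frac{(n-2)y}{D},\qquad\Delta z=-\frac{(n-2)z}{D}.
\end{equation}
Hence \eqref{AC} becomes
\begin{equation}\label{ACyz}
u_{yy}+u_{zz}+\frac{n-2}{D}\left(yu_{y}-zu_{z}\right)+u-u^{3}=0.
\end{equation}

We need one known property of $u$. It holds in every even dimension, including those in which $u$ is unstable. It goes back to Cabr\'e and Terra \cite{CT2}, and we quote it from \cite{C}.

\begin{theorem}[Proposition 1.5 of \cite{C}]\label{mono}
For every $m\geq1$, the saddle solution satisfies $u_{y}>0$ and $u_{t}<0$ in $\{s>t>0\}$.
\end{theorem}

\begin{lemma}\label{signs}
In $\mathcal{R}$ we have
\[
u_{z}>0,\qquad|u_{y}|\leq u_{z},\qquad zu_{y}\geq0.
\]
In particular, $\Phi>0$ in $\mathcal{R}$.
\end{lemma}

\begin{proof}
Since $u_{z}-u_{y}=-\sqrt{2}\,u_{t}$, Theorem \ref{mono} gives $0<u_{y}<u_{z}$ where $z>0$. As $u$ is odd in $z$, the derivative $u_{y}$ is odd and $u_{z}$ is even. This settles the case $z<0$, and shows that $u_{y}=0$ where $z=0$. Finally, $u$ is positive and superharmonic in $\{s>t\}$ and vanishes on the cone, which is smooth in $\mathcal R$. By Hopf's lemma, $u_{z}>0$ where $z=0$.
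\end{proof}

\begin{lemma}\label{LPhi}
In $\mathcal{R}$ we have
\[
L\Phi=\frac{2(n-2)}{D^{2}}\left(y^{2}-bz^{2}\right)\left(yu_{z}-zu_{y}\right)+2(1+b)u_{yz}.
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{ACyz} in $z$ and in $y$, we get
\begin{align*}
Lu_{z}&=\frac{n-2}{D^{2}}\left((y^{2}+z^{2})u_{z}-2yzu_{y}\right),\\
Lu_{y}&=\frac{n-2}{D^{2}}\left((y^{2}+z^{2})u_{y}-2yzu_{z}\right).
\end{align*}
Together with \eqref{lap}, this gives
\begin{align*}
L(yu_{z})&=yLu_{z}+u_{z}\Delta y+2u_{yz}=\frac{2(n-2)y^{2}}{D^{2}}\left(yu_{z}-zu_{y}\right)+2u_{yz},\\
L(zu_{y})&=zLu_{y}+u_{y}\Delta z+2u_{yz}=-\frac{2(n-2)z^{2}}{D^{2}}\left(yu_{z}-zu_{y}\right)+2u_{yz}.
\end{align*}
We add $b$ times the second line to the first.
\end{proof}

\section{The vector field and the pointwise inequality}

The only second derivative in $\Phi L\Phi$ occurs in the term $2(1+b)\Phi u_{yz}$. The field $Y$ comes from the observation that
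\[
2\Phi u_{yz}=y\,\partial_{y}(u_{z}^{2})+bz\,\partial_{z}(u_{y}^{2}).
\]

\begin{lemma}\label{identity}
In $\mathcal{R}$ we have
\[
\dv Y-\Phi L\Phi=(1+b)\left(u_{z}^{2}+bu_{y}^{2}\right)+b(b+1)\frac{G}{D^{2}},
\]
where
\[
G:=\left(y^{4}+bz^{4}\right)\left(u_{z}^{2}-u_{y}^{2}\right)+\left(y^{2}-bz^{2}\right)\left(yu_{y}-zu_{z}\right)^{2}.
\]
\end{lemma}

\begin{proof}
Let $A:=y^{2}u_{z}^{2}-bz^{2}u_{y}^{2}$. By \eqref{lap} and the observation above,
\[
\dv Y=(1+b)\left(2\Phi u_{yz}+u_{z}^{2}+bu_{y}^{2}+\frac{n-2}{D}A\right).
\]
Since $\Phi\,(yu_{z}-zu_{y})=A+(b-1)yzu_{y}u_{z}$, Lemma \ref{LPhi} gives
\[
\Phi L\Phi=2(1+b)\Phi u_{yz}+\frac{2(n-2)}{D^{2}}\left(y^{2}-bz^{2}\right)\left(A+(b-1)yzu_{y}u_{z}\right).
\]
We subtract, and use $(1+b)D-2(y^{2}-bz^{2})=(b-1)(y^{2}+z^{2})$. The result is
\begin{align*}
\dv Y-\Phi L\Phi={}&(1+b)\left(u_{z}^{2}+bu_{y}^{2}\right)\\
&+\frac{(n-2)(b-1)}{D^{2}}\left[(y^{2}+z^{2})A-2(y^{2}-bz^{2})yzu_{y}u_{z}\right].
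\end{align*}
Comparing the coefficients of $u_{z}^{2}$, $u_{y}^{2}$ and $u_{y}u_{z}$, we see that the square bracket equals $G$. By \eqref{b}, $(n-2)(b-1)=b(b+1)$.
\end{proof}

\begin{proposition}\label{positive}
The function $M$ defined in \eqref{goal} is nonnegative in $\mathcal{R}$.
\end{proposition}

\begin{proof}
Set $\tau:=|z|/y$ and $\theta:=|u_{y}|/u_{z}$. By Lemma \ref{signs},
\[
0\leq\tau<1,\qquad0\leq\theta\leq1,\qquad zu_{y}=\tau\theta\,yu_{z}.
\]
Thus Lemma \ref{identity} yields
\begin{equation}\label{M}
\frac{M}{u_{z}^{2}}=(1+b)(1+b\theta^{2})+b(b+1)\,I-(1+b)^{2}J,
\end{equation}
where
\[
I=\frac{(1+b\tau^{4})(1-\theta^{2})+(1-b\tau^{2})(\theta-\tau)^{2}}{(1-\tau^{2})^{2}},\qquad
J=\frac{1+b^{2}\tau^{2}\theta^{4}}{(1+b\tau\theta)^{2}}.
\]

We first estimate $J$. Since $\theta^{4}\leq\theta^{2}$ and $\tau\theta\leq1$,
\begin{equation}\label{J}
J\leq1-\frac{2b\tau\theta}{(1+b\tau\theta)^{2}}\leq1-\frac{2b\tau\theta}{(1+b)^{2}}.
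\end{equation}

Next we estimate $I$. By convexity, $(\theta-\tau)^{2}\leq\theta(1-\tau)^{2}+(1-\theta)\tau^{2}$. Using $4\tau\leq(1+\tau)^{2}$ and $(1-\theta)\tau^{2}\leq1-\theta^{2}$, we deduce
\[
\tau^{2}(\theta-\tau)^{2}\leq\frac{\tau\theta}{4}(1-\tau^{2})^{2}+\tau^{2}(1-\theta^{2}).
\]
Since $1<b\leq2$, we have $1+b\tau^{4}\geq(1-\tau^{2})^{2}+\tau^{2}$ and $1-b\tau^{2}\geq-\tau^{2}$. Therefore
\begin{equation}\label{I}
I\geq1-\theta^{2}+\frac{\tau^{2}(1-\theta^{2})-\tau^{2}(\theta-\tau)^{2}}{(1-\tau^{2})^{2}}\geq1-\theta^{2}-\frac{\tau\theta}{4}.
\end{equation}

We insert \eqref{J} and \eqref{I} into \eqref{M}. The constant terms and the terms in $\theta^{2}$ cancel, and we are left with
\[
\frac{M}{u_{z}^{2}}\geq\left(2b-\frac{b(b+1)}{4}\right)\tau\theta=\frac{b(7-b)}{4}\,\tau\theta\geq0.\qedhere
\]
\end{proof}

\section{Stability in dimension $2m\geq8$}

\begin{proof}[Proof of Theorem \ref{main}]
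First let $\xi\in C_{0}^{\infty}(\mathcal{R})$. No symmetry of $\xi$ is assumed. By Lemma \ref{signs} we can write $\xi=\eta\Phi$ with $\eta\in C_{0}^{\infty}(\mathcal{R})$. Since $|\nabla\xi|^{2}=\Phi^{2}|\nabla\eta|^{2}+\nabla(\eta^{2}\Phi)\cdot\nabla\Phi$, an integration by parts gives
\[
Q(\xi)=\int\left(\Phi^{2}|\nabla\eta|^{2}-\eta^{2}\,\Phi L\Phi\right).
\]
Adding $\int\dv(\eta^{2}Y)=0$ and completing the square, we obtain
\[
Q(\xi)=\int\left|\Phi\nabla\eta+\frac{\eta}{\Phi}Y\right|^{2}+\int M\eta^{2}.
\]
By Proposition \ref{positive}, $Q(\xi)\geq0$.

Now let $\xi\in C_{0}^{\infty}(\R^{n})$ be arbitrary. As in \cite{C}, we cut off the set $\{st=0\}$. Take a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and let $\chi_{\varepsilon}=\chi(s/\varepsilon)\chi(t/\varepsilon)$. Then $\chi_{\varepsilon}\xi\in C_{0}^{\infty}(\mathcal{R})$. On the support of $\xi$, the set where $\chi_{\varepsilon}\neq1$ has measure $O(\varepsilon^{m})$, so that
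\[
\int\xi^{2}|\nabla\chi_{\varepsilon}|^{2}=O(\varepsilon^{m-2}).
\]
Hence $\chi_{\varepsilon}\xi\rightarrow\xi$ in $H^{1}(\R^{n})$ as $\varepsilon\to0$. Since $u$ is bounded, $Q(\xi)=\lim Q(\chi_{\varepsilon}\xi)\geq0$.
\end{proof}

We close with a remark on more general equations $-\Delta u=f(u)$, for which the question of stability was raised in \cite{LWW2}. Suppose that $f\in C^{2,\alpha}([-1,1])$ is odd, $f(1)=0$, and $f''<0$ in $(0,1)$. The saddle solution is then of class $C^{4}$, and Theorem \ref{mono} is proved in \cite{C} under exactly these hypotheses. As $f>0$ in $(0,1)$, Lemma \ref{signs} remains valid. The rest of the proof is unchanged, with $L=\Delta+f'(u)$ and $\eta$ of class $C^2$. Thus the saddle solution is stable in every even dimension $2m\geq8$ for all such $f$.

\end{document}
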